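# Work and heat statistics of a Langevin oscillator with two thermal baths and a Poisson reservoir: all cumulants and anomalous large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a trapped inertial particle coupled to two heat baths and driven by symmetric Poisson kicks, a model for which only the first few cumulants of work and heat were known. We obtain the long-time joint cumulants of every order through an exact mapping onto a zero-temperature oscillator with modified friction. We also derive a joint large deviation principle for the work and the two heats, with explicit rate functions. For Gaussian impulses, the upper tail of the work is Gaussian up to a threshold of order $t^{2/3}(\ln t)^{1/3}$, where a first-order transition occurs. Extensive upward deviations decay as $\exp(-\mathrm{const}\sqrt{t\ln t})$. Large releases of heat are shared by the two baths in a fixed ratio, even when the heats have negative covariance. The lower tail of the work is exponential in $t$ and obeys the fluctuation relation without restriction.

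## I. Introduction

In a small system, the energy exchanged with each reservoir is a random variable [1,2]. Its long-time statistics are well understood for a harmonically bound particle driven by Gaussian noises [3–7]. The cumulant-generating function is an explicit square root that does not depend on the trap stiffness, and extensive deviations are exponentially rare in the observation time.

Less is known for non-Gaussian reservoirs. The work done by a moving trap is linear in the noise, and its statistics under shot noise were obtained in [8]. Energy currents are quadratic in the noise, and they have been treated perturbatively [9] or through their first cumulants [10]. The closest earlier work is that of Nascimento and Morgado [11], who introduced the model studied here. For Poisson noise with Gaussian impulses they calculated three cumulants of the work, together with the means and covariances involving the heats. They found that the covariance of the two heats can have either sign.

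The present paper determines all joint cumulants of this model, Eqs. (14)–(15). It also determines the joint large deviations, Eq. (29), and the lower tail of the work, Eq. (36). The results hold for a broad class of impulse distributions.

The upper tail turns out to be governed by a single burst of kicks, and this mechanism has precedents. Competition between Gaussian fluctuations and one large summand is classical for independent variables with stretched-exponential tails [12]. It also occurs for time integrals of powers higher than two of the Ornstein–Uhlenbeck process [13], where Smith identified a first-order transition [14]. Chatterjee and Harel proved that excess edges in a random geometric graph are produced by one cluster of Poisson points [15]. These results do not cover the correlated energy currents considered here.

Section II defines the model. Section III contains the cumulants, Sec. IV the large deviations, and Sec. V the conclusions.

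## II. Langevin dynamics and energetic quantities

We use units in which the mass, the total friction $\gamma_1+\gamma_2$ and the mean bath temperature are all one. Thus the frictions $\eta_i>0$ and temperatures $T_i>0$ satisfy $\eta_1+\eta_2=\eta_1T_1+\eta_2T_2=1$. With stiffness $\kappa>0$,

$$
dX=V\,dt,\qquad dV=-(V+\kappa X)\,dt+d\beta_1+d\beta_2+dL,\qquad X(0)=V(0)=0. \tag{1}
$$

The three noises are independent. Each $\beta_i$ is a Brownian motion of variance $2\eta_iT_it$. The process $L$ consists of independent symmetric impulses $J_k$ at Poisson times $t_k$ of rate $\Lambda$. We assume that

$$
-\ln \mathbb P(|J|>y)\sim (y/J_0)^\alpha\quad (y\to\infty),\qquad 1\le\alpha<\infty, \tag{2}
$$

or else that $|J|$ has a finite essential supremum $J_0>0$, a case we label $\alpha=\infty$. The noise cumulants are $C_p=\Lambda\langle J^p\rangle$, and we put $\Gamma=C_2/2$. Reference [11] treats Gaussian impulses of variance $2B$, for which $\alpha=2$, $J_0=2\sqrt B$ and $\Gamma=\Lambda B$.

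The state $Y=(\sqrt\kappa X,V)^{\mathsf T}$ has energy $E=|Y|^2/2$. Its drift matrix and velocity response are

$$
\mathbb A=\begin{pmatrix}0&\sqrt\kappa\\-\sqrt\kappa&-1\end{pmatrix},\qquad A(t)=\mathbf e^{\mathsf T}e^{\mathbb At}\mathbf e,\qquad \mathbf e=(0,1)^{\mathsf T}. \tag{3}
$$

The norm of $e^{\mathbb At}$ is at most one and decays exponentially. Work and heat are defined by the Stratonovich rule, as in [11]. In Itô form,

$$
W=\sum_{t_k\le t}\Big[J_kV(t_k^-)+\tfrac12J_k^2\Big],\qquad Q_i=\int_0^tV\,d\beta_i+\eta_i\int_0^t(T_i-V^2)\,ds. \tag{4}
$$

Let $\beta_+=\beta_1+\beta_2$, $\beta_-=\eta_2\beta_1-\eta_1\beta_2$ and $N=\int_0^tV\,d\beta_-$. Eliminating $\int V^2ds$ with the balance $E=W+Q_1+Q_2$ gives

$$
Q_{1,2}=\eta_{1,2}(T_{1,2}-1)\,t-\eta_{1,2}(W-E)\pm N. \tag{5}
$$

Hence $(W,N,E)$ carries the same information as $(W,Q_1,Q_2)$. Now $W-\Gamma t$ is a pure-jump martingale and $N$ is a continuous one, so they are uncorrelated. Since $\langle V^2\rangle\to1+\Gamma$, their variances are $\sigma_W^2t+O(1)$ and $\sigma_N^2t+O(1)$, with

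$$
\sigma_W^2=2\Gamma(1+\Gamma)+\tfrac14C_4,\qquad \sigma_N^2=2\eta_1\eta_2(\eta_2T_1+\eta_1T_2)(1+\Gamma). \tag{6}
$$

A superscript $0$ denotes the oscillator driven by the kicks alone. For it,

$$
W^0=\tfrac12\sum_{k,l}J_kJ_lA(|t_k-t_l|),\qquad E^0=\tfrac12\Big|\sum_kJ_ke^{\mathbb A(t-t_k)}\mathbf e\Big|^2,\qquad E^0\le W^0\le\tfrac12\Big(\sum_k|J_k|\Big)^2. \tag{7}
$$

## III. Cumulant-generating function of work and heat

Each energy transfer is the change of $E$ caused by one reservoir. The average $\langle e^{z_0W+z_1Q_1+z_2Q_2}\rangle$ is therefore $e^{t\mathcal L_z}1$ evaluated at the origin, where

$$
\mathcal L_z=\mathcal L_H+\sum_{i=0}^2e^{-z_iE}\mathcal D_ie^{z_iE}. \tag{8}
$$

In the coordinates $Y=(y_1,v)$,

$$
\mathcal L_H=\sqrt\kappa\,(v\partial_{y_1}-y_1\partial_v),\qquad \mathcal D_0f=\Lambda\langle f(y_1,v+J)-f(y_1,v)\rangle,\qquad \mathcal D_{i}=\eta_i(T_i\partial_v^2-v\partial_v)\quad(i=1,2).
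$$

In this section, functions of $z$ are formal power series whose coefficients of order $n$ are polynomials in $Y$ of degree at most $2n$. The operator $\mathcal L_z$ preserves this class. Only finite moments of $J$ are needed.

The cumulants are determined by an eigenvalue of $\mathcal L_z$. On polynomials modulo constants, $\mathcal L_{z=0}$ is triangular with respect to the degree. Its eigenvalues are nonempty sums of eigenvalues of $\mathbb A$, so they have negative real parts. Consequently $\mathcal L_z\psi=\mu\psi$ can be solved order by order with $\psi=1+O(z)$.

For any such solution, $f_t=\psi^{-1}e^{t(\mathcal L_z-\mu)}1$ evolves under $\psi^{-1}(\mathcal L_z-\mu)\psi$. This operator annihilates constants and equals $\mathcal L_{z=0}+O(z)$. At each finite order the evolution is a finite triangular system, so $f_t$ modulo constants decays exponentially. Then so does $\partial_tf_t$, and $f_t$ converges. It follows that, coefficient by coefficient,

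$$
\ln\langle e^{z_0W+z_1Q_1+z_2Q_2}\rangle=t\,\mu(z)+O(1). \tag{9}
$$

We calculate $\mu$ by three similarity transformations, each of which preserves the class of series. First, set $u_i=z_i-z_0$. Since $\mathcal L_H$ conserves $E$,

$$
e^{z_0E}\mathcal L_ze^{-z_0E}=\mathcal L_H+\mathcal D_0+\partial_v^2-(1-2\phi)v\partial_v+\theta v^2+\phi, \tag{10}
$$

where

$$
\phi=\sum_{i=1}^2\eta_iT_iu_i,\qquad \theta=\sum_{i=1}^2\eta_iu_i(T_iu_i-1). \tag{11}
$$

Second, we conjugate by $e^{s\Delta}$, where $\Delta=\partial_{y_1}^2+\partial_v^2$. The Laplacian commutes with rotations and translations, and hence with $\mathcal L_H$ and $\mathcal D_0$. In the remaining terms it replaces $v$ by $v+2s\partial_v$. The coefficient of $\partial_v^2$ becomes $1-2(1-2\phi)s+4\theta s^2$. This vanishes for $s=1/(1-2\phi+R)$, where $R=1+O(z)$ is defined by

$$
R^2=(1-2\phi)^2-4\theta=1-4\eta_1\eta_2(z_1-z_2)\big[T_1-T_2+T_1T_2(z_1-z_2)\big]. \tag{12}
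$$

With this choice the thermal noise disappears, and (10) becomes

$$
\mathcal L_H+\mathcal D_0-Rv\partial_v+\theta v^2+\tfrac12(1-R). \tag{13}
$$

Third, the map $\mathcal L\mapsto e^{-\theta E/R}\mathcal L\,e^{\theta E/R}$ removes the term $\theta v^2$ and tilts $\mathcal D_0$ by $\theta/R$. Apart from the constant, what remains generates the work statistics of a zero-temperature oscillator with friction $R$. Let $K_n(R)$ be the $n$th cumulant per unit time of that work. The corresponding eigenfunction and eigenvalue have coefficients that are rational in $R$ and regular at $R=1$, so we may substitute the series (12). We conclude that

$$
\boxed{\ \mu(z_0,z_1,z_2)=\frac{1-R}{2}+\sum_{n\ge1}\frac{K_n(R)}{n!}\Big(\frac{\theta}{R}\Big)^n.\ } \tag{14}
$$

The $K_n$ follow from the quadratic form (7), with $A$ replaced by the response $A_R$ for friction $R$. We use the Leonov–Shiryaev formula [16], which expresses a cumulant of products as a sum over connected partitions of the factors. Regard each of the $n$ copies of $W^0$ as an edge with two ends, and group the $2n$ ends into vertices of even degree. Then

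$$
K_n(R)=2^{-n}\sum_{\pi}\ \prod_{a\in\pi}C_{|a|}\int\prod_{\text{edges }ab}A_R(|t_a-t_b|)\prod_{a\ne a_0}dt_a. \tag{15}
$$

The sum runs over the groupings $\pi$ whose graph is connected, $|a|$ is the degree of the vertex $a$, and one vertex $a_0$ is held at time zero. Each unlabelled graph receives the weight $n!/|\mathrm{Aut}|$, with automorphisms acting on the ends.

The Fourier transform of $A_R(|t|)$ is $2R/[R^2+(\omega-\kappa/\omega)^2]$, and $\int f(\omega-\kappa/\omega)\,d\omega=\int f(\omega)\,d\omega$. Hence cycles of length $1,2,3,4$ give $1$, $1/R$, $3/(2R^2)$, $5/(2R^3)$. Every graph with $n\le4$ factorizes into cycles, except for two vertices joined by four edges. That graph gives $2\int_0^\infty A_R^4\,dt=3(R^2+\kappa)/[2R(3R^2+4\kappa)]$, the integral that determines the fourth velocity cumulant in [11]. Therefore

$$
\begin{aligned}
K_1&=\frac{C_2}{2},\qquad K_2=\frac{C_4}{4}+\frac{C_2^2}{2R},\qquad K_3=\frac{C_6}{8}+\frac{3C_4C_2}{2R}+\frac{3C_2^3}{2R^2},\\
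K_4&=\frac{C_8}{16}+\frac{3(C_6C_2+C_4^2)}{2R}+\frac{3(R^2+\kappa)\,C_4^2}{4R(3R^2+4\kappa)}+\frac{12C_4C_2^2}{R^2}+\frac{15C_2^4}{2R^3}.
\end{aligned} \tag{16}
$$

For the work alone, $R=1$ and $\theta=z_0+z_0^2$. Its cumulants are

$$
\lim_{t\to\infty}\frac{\langle\langle W^n\rangle\rangle}{t}=\sum_{n/2\le j\le n}\frac{n!}{(n-j)!\,(2j-n)!}\,K_j(1). \tag{17}
$$

With Gaussian impulses, the case $n=3$ gives $6\Lambda B^2(3+2\Lambda)+B^3(15\Lambda+36\Lambda^2+12\Lambda^3)$, in agreement with [11]. The coefficient of $z_1z_2$ in (14) is

$$
\sigma_{12}=\eta_1\eta_2\sigma_W^2-\sigma_N^2, \tag{18}
$$

which is the heat covariance found there.

Equation (16) also shows that no joint cumulant of order three or less depends on the stiffness, whereas every one of order four does. The independence of the trap known for Gaussian noise [3,7] thus fails at fourth order.

## IV. Large deviations of work and heat

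We study deviations of size $x=x(t)$, where $t\to\infty$ and $x/\sqrt t\to\infty$. A large deviation principle (LDP) with speed $a$ and rate function $I$ means that $a^{-1}\ln\mathbb P$ is asymptotically at most $-\inf I$ on closed sets and at least $-\inf I$ on open sets. We use the standard theorems in the forms given in [17]. Implied constants do not depend on $t$ or $x$.

### A. Probability of a burst of kicks

Define

$$
s(y)=\frac1{J_0}\times\begin{cases}1,&\alpha=1,\\ \alpha\,[\ln y/(\alpha-1)]^{1-1/\alpha},&1<\alpha<\infty,\\ \ln y,&\alpha=\infty,\end{cases}\qquad\quad \Psi(x)=\sqrt{2x}\;s(\sqrt x). \tag{19}
$$

For Gaussian impulses $\Psi(x)=\sqrt{x\ln x/B}$, and in all cases $\Psi(x)=O(\sqrt x\ln x)$.

For every $0<p<1$ there is a $p'<1$ such that, for large $y$,

$$
\langle e^{p\,s(y)|J|}\rangle\le y^{p'}. \tag{20}
$$

This is immediate for $\alpha=1$ and $\alpha=\infty$. Otherwise it follows from Laplace's bound $\ln\langle e^{s|J|}\rangle\le[1+o(1)](\alpha-1)(J_0s/\alpha)^{\alpha/(\alpha-1)}$.

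In the opposite direction, a time window of any fixed length $\delta\in(0,1)$ satisfies

$$
\mathbb P\big(\text{all its kicks are positive, with sum in }[y,(1+\delta)y]\big)\ge e^{-[1+o(1)]\,y\,s(y)}. \tag{21}
$$

To see this, require exactly $k=\lceil y/j\rceil$ kicks, each at least $j$. The probability is $e^{-\Lambda\delta}[\Lambda\delta\,\mathbb P(J\ge j)]^k/k!$. We obtain the right side of (21) by taking $j=y$ for $\alpha=1$, $j=J_0[\ln y/(\alpha-1)]^{1/\alpha}$ for $1<\alpha<\infty$, and $j$ arbitrarily close to $J_0$ for $\alpha=\infty$. By (20) and Chernoff's inequality, the sum exceeds $(1+\delta)y$ with probability at most $\exp[-p(1+\delta)ys(y)+\Lambda y^{p'}]$. This is negligible once $p(1+\delta)>1$.

A burst of energy $x$ needs a total impulse $\sqrt{2x}$, so it costs $\Psi(x)$. A Gaussian fluctuation of the same size has a cost of order $x^2/t$. We assume that the ratio has a limit and choose the speed accordingly:

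$$
r=\lim_{t\to\infty}\frac{t\,\Psi(x)}{x^2}\in[0,\infty],\qquad a=\begin{cases}x^2/t,&r>0,\\ \Psi(x),&r=0.\end{cases} \tag{22}
$$

In either case $a\to\infty$ and $a=O(\sqrt x\ln x)$.

### B. Separation of bursts from regular noise

Divide $[0,t]$ into $n=\lceil t\rceil$ blocks of equal length $\ell\in[1/2,1]$. By linearity, block $j$ changes the state according to $Y_j=e^{\mathbb A\ell}Y_{j-1}+\zeta_j$ and adds $c_j+b_jY_{j-1}$ to $S=(W,N)$. Here $\zeta_j$ and $c_j$ are the values of $Y$ and $S$ that the block produces from rest. The matrix $b_j$ has the rows $\int\mathbf e^{\mathsf T}e^{\mathbb As}dL$ and $\int\mathbf e^{\mathsf T}e^{\mathbb As}d\beta_-$, with $s$ measured from the start of the block. Thus

$$
S=\sum_jc_j+\sum_{k<j}b_je^{\mathbb A\ell(j-1-k)}\zeta_k,\qquad Y(t)=\sum_ke^{\mathbb A\ell(n-k)}\zeta_k. \tag{23}
$$

The triples $\omega_j=(\zeta_j,b_j,c_j)$ are independent and identically distributed. Reversing the sign of all noises in one block preserves their law and maps $\omega_j$ to $(-\zeta_j,-b_j,c_j)$.

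We measure the size of a block by $\rho_j=P_j+g_j$, where

$$
P_j=\sum_{t_k\in\text{block }j}|J_k|,\qquad g_j=\sup|\beta_+|+\sup|\beta_-|+\Big|\int V^{\rm th}d\beta_-\Big|^{1/2}.
$$

The Brownian motions are restarted at the beginning of the block, and $V^{\rm th}$ is the response from rest to $\beta_+$ alone. The size is invariant under sign reversal. Brownian suprema have Gaussian tails and double Wiener integrals have exponential tails, so $g_j$ has a Gaussian tail. Hence $\langle e^{2s_0\rho_j}\rangle=O(1)$ for some $s_0>0$.

Let $\omega_j^0$ be the triple produced by the kicks alone. Integrating the single Wiener integrals by parts gives

$$
\zeta_j^0,\,b_j^0=O(P_j),\quad c_j^0=O(P_j^2),\qquad \zeta_j-\zeta_j^0,\ b_j-b_j^0=O(g_j),\quad c_j-c_j^0=O(g_j\rho_j). \tag{24}
$$

Put $u=x^{1/10}$ and $U=\sqrt x/\ln^3x$. We call a block *regular* if $\rho_j\le u$, and a *burst* if $P_j>U$. We define two auxiliary sequences:

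- $\tilde\omega_j$ equals $\omega_j$ on regular blocks. On the other blocks it is a fresh sample conditioned to be regular.
- $\omega_j^*$ equals $\omega_j^0$ on bursts and vanishes elsewhere.

Given the positions and the noises of the irregular blocks, the $\tilde\omega_j$ are independent and have the conditioned law. Therefore $\tilde\omega$ and $\omega^*$ are independent. Inserting them in (23) defines $\tilde S$, $S^*=(W^*,0)$, and the final energy $E^*$ due to the bursts.

Let $D$ be the sum of $\rho_j$ over the irregular blocks. Since $n=o(x^2)$, we have $\langle e^{s_0D}\rangle\le[1+O(e^{-s_0u})]^n\to1$. The event

$$
D\le\sqrt x\,\ln^2x,\qquad \max_jg_j\le U
$$

therefore fails with probability $O(e^{-s_0\sqrt x\ln^2x})$. This is smaller than $e^{-Ka}$ for every $K$.

On this event, write $\omega_j=\tilde\omega_j+\omega_j^*+\omega_j^\circ$. The remainder $\omega_j^\circ$ vanishes on regular blocks. An irregular block either is a burst or has $\rho_j\le2U$. In both cases (24) gives $\zeta_j^\circ,b_j^\circ=O(\min\{U,\rho_j\})$ and $c_j^\circ=O(U\rho_j)$.

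Now expand (23). Each product that belongs to neither $\tilde S$ nor $S^*$ has one factor $O(U)$ and one factor $O(\rho_j)$ from an irregular block. The kernel is summable, so all error terms add up to $O(UD)$. Likewise $Y-Y^*=O(U)$ and $Y^*=O(D)$. We obtain

$$
(W,N,E)=(\tilde S,0)+(W^*,0,E^*)+O(x/\ln x). \tag{25}
$$

### C. Fluctuations of the two contributions

We begin with the regular part. Fix $h\in\mathbb R^2$ and put $\tau=a/x$, so that $\tau u^2\to0$. Sign symmetry gives $\langle\tilde b_j\rangle=0$. Hence $H=h\cdot(\tilde S-\langle\tilde S\rangle)$ is the sum of the martingale differences

$$
d_j=h\cdot\big(\tilde c_j-\langle\tilde c_j\rangle+\tilde b_j\tilde Y_{j-1}\big)=O(u^2).
$$

Let $\Upsilon=\sum_j\langle d_j^2\,|\,\text{past}\rangle$. A Taylor expansion gives

$$
\Theta(\tau):=\sum_j\ln\langle e^{\tau d_j}\,|\,\text{past}\rangle=\tfrac12\tau^2\Upsilon\,[1+O(\tau u^2)].
$$

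We have $\langle e^{\tau H-\Theta(\tau)}\rangle=1$, and the same holds with $\tau$ replaced by any multiple. Hölder's inequality with $1/p+1/\bar p=1$ then yields

$$
\big\langle e^{-\bar p\,\Theta(\tau/p)}\big\rangle^{-p/\bar p}\le\langle e^{\tau H}\rangle\le\big\langle e^{\bar p\,\Theta(p\tau)/p}\big\rangle^{1/\bar p}. \tag{26}
$$

Each term of $\Upsilon$ is a constant plus a quadratic form, with bounded coefficients, in $\tilde Y_{j-1}=O(u)$. Changing one block therefore changes $\Upsilon$ by $O(u^2)$. The bounded-differences inequality [18] states that $\ln\langle e^{\lambda(f-\langle f\rangle)}\rangle\le\lambda^2n\Delta_0^2/8$ if changing any one of $n$ independent arguments changes $f$ by at most $\Delta_0$. Thus $\ln\langle e^{\lambda\Upsilon}\rangle=\lambda\langle\Upsilon\rangle+O(\lambda^2tu^4)$. For $\lambda=O(\tau^2)$ the error is $o(\tau^2t)$.

Conditioning on regularity changes each moment of a block by $O(e^{-s_0u})$. By (6), $\langle\Upsilon\rangle=t(\sigma_W^2h_1^2+\sigma_N^2h_2^2)+o(t)$. Also $\langle\tilde S\rangle=(\Gamma t,0)+o(1)$. Letting $t\to\infty$ and then $p\downarrow1$ in (26), we find

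$$
\frac1a\ln\big\langle e^{a\,h\cdot[\tilde S-(\Gamma t,0)]/x}\big\rangle\longrightarrow\tfrac12(\sigma_W^2h_1^2+\sigma_N^2h_2^2)\,\lim\frac{at}{x^2}. \tag{27}
$$

The last limit equals one for $r>0$ and zero for $r=0$. By the Gärtner–Ellis theorem, $[\tilde S-(\Gamma t,0)]/x$ satisfies an LDP with speed $a$. Its rate function is Gaussian for $r>0$, and is infinite away from the origin for $r=0$.

We turn to the bursts. Let $P^*$ be the sum of $P_j$ over the bursts, let $s=s(\sqrt x)$, and take $0<p<p_1<1$. Applying (20) to $p_1$ gives

$$
\langle e^{psP_j};\,P_j>U\rangle\le\exp\big[-(p_1-p)sU+\Lambda x^{p_1'/2}\big]=o(1/n).
$$

Hence $\langle e^{psP^*}\rangle\to1$, and with probability tending to one there is no burst. By (7), $0\le E^*\le W^*\le(P^*)^2/2$. Chernoff's inequality, with $p\uparrow1$, gives

$$
\mathbb P(W^*\ge yx)\le e^{-[1-o(1)]\sqrt y\,\Psi(x)}. \tag{28}
$$

For the matching lower bound, take $0<\varepsilon<y$. The function $|e^{\mathbb At'}\mathbf e|^2$ passes continuously from one to zero, so it equals $\varepsilon/y$ at some $t'>0$. For small $\delta$, choose a window of length $\delta$ that lies inside one block and within distance $\delta$ of $t-t'$.

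Impose on this window the event (21), with total impulse between $\sqrt{2yx}$ and $(1+\delta)\sqrt{2yx}$. Forbid other kicks in that block, and bursts in other blocks. The probability is at least $e^{-[1+o(1)]\sqrt y\,\Psi(x)}$, and (7) gives $(W^*,E^*)/x=(y,\varepsilon)+O(\delta)$. Points on the boundary of the region $0\le\varepsilon\le y$ are reached by continuity.

Thus $(W^*,E^*)/x$ satisfies an LDP with speed $\Psi(x)$. Its rate function is $\sqrt y$ for $0\le\varepsilon\le y$ and is infinite elsewhere.

### D. Joint rate function and correlations of heat

The two contributions in (25) are independent, and their rate functions have compact level sets. The contraction principle gives the LDP for their sum. Exponential equivalence then transfers it to the true process. We conclude that

$$
(w,\nu,\varepsilon)=\frac{(W-\Gamma t,\;N,\;E)}{x}
$$

satisfies an LDP with the speed (22) and the rate function

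$$
\boxed{\ I=\begin{cases}\dfrac{w^2}{2\sigma_W^2}+\dfrac{\nu^2}{2\sigma_N^2}\quad\text{on }\varepsilon=0,&r=\infty,\\[3mm] \dfrac{\nu^2}{2\sigma_N^2}+\displaystyle\min_{y\ge\varepsilon}\Big[\frac{(w-y)^2}{2\sigma_W^2}+r\sqrt y\Big]\quad\text{on }\varepsilon\ge0,&0<r<\infty,\\[3mm] \sqrt w\quad\text{on }\nu=0,\ 0\le\varepsilon\le w,&r=0,\end{cases}\ } \tag{29}
$$

with $I=\infty$ elsewhere.

By (5), this is also the joint LDP of work and heat. The mean heat currents are $\bar Q_i=\eta_i(T_i-1-\Gamma)$. The scaled excess heats released to the baths, $q_i=(\bar Q_it-Q_i)/x$, are given by $q_{1,2}=\eta_{1,2}(w-\varepsilon)\mp\nu$.

Extensive deviations, $x=t$, have $r=0$. For the model of [11] and any $w,q>0$,

$$
\ln\mathbb P\big(W>(\Gamma+w)t\big)\sim-\sqrt{\frac{w\,t\ln t}{B}},\qquad \ln\mathbb P\big(Q_i<(\bar Q_i-q)t\big)\sim-\sqrt{\frac{q\,t\ln t}{\eta_iB}}. \tag{30}
$$

The right sides do not involve the kick rate, the stiffness or the temperature difference. The decay is slower than exponential in $t$ for every finite $\Lambda$, so the long-time limit does not commute with the Gaussian-noise limit. By (19), the decay is slower than exponential even when the impulses are bounded.

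For $0<r<\infty$, the rate function of each single variable $q\in\{w,q_1,q_2\}$ is

$$
I(q)=\min_{y\ge0}\Big[\frac{(q-y)^2}{2\sigma^2}+r\sqrt{y/\eta}\Big], \tag{31}
$$

where $y$ now denotes the part of $q$ supplied by the burst. For the work, $\sigma^2=\sigma_W^2$ and $\eta=1$. For the heats, $\sigma^2=\sigma_i^2=\eta_i^2\sigma_W^2+\sigma_N^2$ and $\eta=\eta_i$. This is the variational form familiar from [12,14].

The point $y=0$ is a minimizer exactly when $q\le y/2+r\sigma^2/\sqrt{\eta y}$ for all $y>0$, that is, when

$$
q\le q_c=\tfrac32\big(r\sigma^2/\sqrt\eta\big)^{2/3}. \tag{32}
$$

At $q_c$ the minimizer jumps from zero to $2q_c/3$, and the slope of $I$ drops by a factor of three. For Gaussian impulses, the choice $x=t^{2/3}(\ln t)^{1/3}$ gives $r=\sqrt{2/(3B)}$. The Gaussian approximation to the upper tail of the work therefore holds, with logarithmic accuracy, up to

$$
W-\Gamma t\simeq\Big(\frac{9\,\sigma_W^4\,t^2\ln t}{4B}\Big)^{1/3},
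$$

and it fails beyond this value.

Equation (29) also determines how one bath responds to a fluctuation of the other. Condition on $q_1\ge q$, where $q>0$ and $q\ne q_c$. The constrained minimizer of $I$ is unique, so $q_2$ converges in probability to

$$
q_2=\frac{\sigma_{12}}{\sigma_1^2}(q-y)+\frac{\eta_2}{\eta_1}\,y, \tag{33}
$$

where $y$ is the minimizer in (31). Below the threshold $y=0$, and the response is fixed by the covariance studied in [11]. Far above it $y/q\to1$, and $q_2/q_1\to\eta_2/\eta_1$. Thus the sign of the response reverses whenever the covariance is negative.

### E. Lower tail of the work

Extensive downward deviations have infinite rate in (29), because they are rarer than bursts. To describe them, let $M_t(z)=t^{-1}\ln\langle e^{zW}\rangle$ for real $z$.

Split the time interval into two blocks, and average (23) over the sign of the second. The cross term produces a hyperbolic cosine, which is at least one. Hence $tM_t$ is superadditive. Since also $M_t(z)\ge\Gamma z$, the limit

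$$
M(z)=\lim_{t\to\infty}M_t(z)=\sup_tM_t(z)
$$

exists in $(-\infty,\infty]$. It is convex and lower semicontinuous. The same argument defines $\Phi(\theta)=\lim t^{-1}\ln\langle e^{\theta W^0}\rangle$, which satisfies $\Gamma\theta\le\Phi(\theta)\le0$ for $\theta\le0$.

Given the kicks, $W-W^0$ is a centered Gaussian variable. The thermal part of the velocity has the covariance $A(|s-s'|)-\mathbf e^{\mathsf T}e^{\mathbb As}e^{\mathbb A^{\mathsf T}s'}\mathbf e$. The conditional variance of $W$ is therefore $2W^0-|\sum_kJ_ke^{\mathbb A^{\mathsf T}t_k}\mathbf e|^2$. Transposing $\mathbb A$ only reflects the first coordinate. The time reversal $t_k\to t-t_k$ thus turns the squared norm into $2E^0$, while it preserves $W^0$ and the law of the kicks. Hence, exactly,

$$
\langle e^{zW}\rangle=\big\langle e^{(z+z^2)W^0-z^2E^0}\big\rangle. \tag{34}
$$

If $z+z^2>0$, this average is infinite for large $t$. Indeed, an initial burst of impulse $y$ contributes an exponent of order $y^2$, while by (21) it costs only $ys(y)$.

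If $-1<z<0$, dropping $E^0$ gives $M(z)\le\Phi(z+z^2)$. For any $\delta>0$, forbidding kicks during a sufficiently long but fixed final interval ensures $E^0\le\delta W^0$ at a fixed cost. This gives $M(z)\ge\Phi(z+z^2-\delta)$. By continuity of $\Phi$ on the negative axis,

$$
M(z)=\Phi(z+z^2)\quad(-1<z<0),\qquad M(z)=\infty\quad(z\notin[-1,0]). \tag{35}
$$

The Legendre transform of $M$ is therefore

$$
\boxed{\ \mathcal I(w)=\sup_{-1<z<0}\big[zw-\Phi(z+z^2)\big].\ } \tag{36}
$$

We now show that $W/t$ satisfies an LDP with speed $t$ and this rate function. The upper bound is Chernoff's inequality.

For the lower bound, use blocks of a fixed length $\ell$ and require $\rho_j\le u$ for all $j$, with $u$ large but fixed. A leftover block contributes $O(1)$. Apply Cramér's theorem to the work component of $\sum_jc_j$. It gives a local lower bound whose rate is the Legendre transform of $M_{\ell,u}(z)=\ell^{-1}\ln\langle e^{zW(\ell)};\rho\le u\rangle$.

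The event involved is invariant under independent sign reversals of the blocks. Under these reversals the terms of the double sum in (23) are centered and orthogonal. That sum thus has conditional variance $O(t)$, and the lower bound holds for $W/t$ as well.

Finally, $M_{\ell,u}\uparrow M_\ell$ as $u\to\infty$, and $M_\ell\uparrow M$ along $\ell=2^k$. Under an increasing limit of closed convex functions, the Legendre transform of the limit is the lower semicontinuous envelope of the limit of the transforms. Local lower bounds pass to this envelope, which completes the proof.

The symmetry $z\to-1-z$ in (36), together with $\Phi(\theta)\ge\Gamma\theta$, gives

$$
\mathcal I(-w)=\mathcal I(w)+w\quad\text{for all }w,\qquad \mathcal I(w)=0\quad(w\ge\Gamma),\qquad \mathcal I(w)=|w|\quad(w\le-\Gamma). \tag{37}
$$

For an equilibrium initial state, the first identity would follow from the Bochkov–Kuzovlev relation [19]. Here it holds for all $w$ although the particle starts at rest.

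It remains to check that $\mathcal I(w)>0$ for $w<\Gamma$. At zero temperature $W^0\ge\int_0^tV^2ds$. In each block, $V$ is the response to that block's own kicks plus a free solution. Hence $W^0\ge\sum_jm_j$, where $m_j\ge0$ is the squared $L^2$ distance of that response from the two-dimensional space of free solutions.

The $m_j$ are independent. The projection of the response on any unit vector has mean square at most $C_2(\int_0^\infty|A|\,ds)^2$, so $\langle m_j\rangle=\Gamma\ell-O(1)$ uniformly in $\ell$. Using $\Phi(\theta)\le\ell^{-1}\ln\langle e^{\theta m_1}\rangle$ with $\ell$ arbitrarily large, we obtain $\Phi(\theta)=\Gamma\theta+o(\theta)$ as $\theta\uparrow0$. A small negative $z$ in (36) then gives $\mathcal I(w)>0$.

## V. Conclusion

We obtained all long-time joint cumulants of work and heat for an oscillator coupled to two thermal baths and a Poisson reservoir. The temperatures and counting fields enter only through the two combinations $R$ and $\theta$, and the trap stiffness first appears at fourth order.

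We also derived the joint large deviations. The covariance matrix describes the fluctuations up to an explicit threshold. Beyond it, a burst of kicks supplies most of the excess work, and the baths absorb this energy in proportion to their friction coefficients. The upper tail of the work is then a stretched exponential in time, whereas the lower tail is exponential.

The series (14) is a formal one, which fixes every cumulant but is not claimed to converge, and the tail estimates have logarithmic accuracy. We have not found a closed form for $\Phi$, which determines (36) for $|w|<\Gamma$. Nor have we determined the joint probabilities of work and heat in the directions where (29) is infinite.
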